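\documentclass[11pt,leqno]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\pref}[1]{(\ref{#1})}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{\Large \bf The limiting Hopf surfaces for the first eigenvalue of the Dolbeault operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We complete the classification of the compact Hermitian spin surfaces with positive conformal scalar curvature on which the first eigenvalue of the Dolbeault operator attains the lower bound of Alexandrov, Grantcharov and Ivanov. The open case was that of the Hopf surfaces. On every Hopf surface, primary or secondary, we determine the exact range of the Lee classes of locally conformally K\"ahler metrics with positive conformal scalar curvature. This answers a question of Alexandrov and yields all limiting Hopf surfaces together with their spin structures and Lee classes.
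\end{abstract}

\section{Introduction}

Friedrich \cite{F1} found the sharp lower bound for the eigenvalues of the Dirac operator on a compact spin manifold with positive scalar curvature $s$. On K\"ahler manifolds it was improved by Kirchberg \cite{K}, whose estimate in complex dimension two is $\lambda^2 \ge \frac12 \min s$. The K\"ahler surfaces for which equality holds were classified in \cite{F2}.

By a result of Hitchin \cite{Hit}, a spin structure on a compact complex manifold amounts to a holomorphic square root $S$ of the canonical bundle $K$, and for a K\"ahler metric the Dirac operator is the Dolbeault operator $\Box = \sqrt2(\overline\partial_S + \overline\partial_S^*)$. Alexandrov, Grantcharov and Ivanov \cite{AGI} extended Kirchberg's estimate to this operator on Hermitian surfaces.

\begin{theo}[\cite{AGI}]\label{thAGI}
On a compact Hermitian spin surface $(M,h,I,S)$ whose conformal scalar curvature $k$ is positive, the eigenvalues of $\Box$ satisfy $\lambda^2 \ge \frac12 \min_M k$. The bound is attained iff $k$ is constant and the equation
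\begin{equation}\label{tw}
(\nabla^{-3})^{0,1}\psi = 0, \qquad \psi \in \Gamma(S^*),
\end{equation}
has a non-zero solution. If so, $h$ is locally conformally K\"ahler.
\end{theo}

Here $\nabla^t$, $t\in\R$, are the canonical Hermitian connections of Gauduchon \cite{G}. When the bound is attained, $(M,h,I,S)$ is called a {\it limiting surface}.

Alexandrov \cite[Proposition~2.3]{A} showed that a limiting surface is a ruled surface or a Hopf surface, and he classified the ruled ones \cite[Theorem~3.1]{A}. For Hopf surfaces the solvability of \pref{tw} depends on the cohomology class of the Lee form, which is given by a real number $\mu$. This led him to ask which values of $\mu$ are realized by locally conformally K\"ahler metrics with $k>0$.

Let $\alpha_1,\alpha_2$, $0<|\alpha_1|\le|\alpha_2|<1$, be the eigenvalues of the contraction defining the surface or a primary finite cover of it. Without the curvature condition the possible values are all $\mu>0$ \cite{Ts,AD}. Starting from the metrics of Gauduchon and Ornea \cite{GO}, Alexandrov obtained $k>0$ on the diagonal primary Hopf surfaces for $0<\mu<2\ln|\alpha_1|-4\ln|\alpha_2|$. This range is empty unless $|\alpha_2|^2<|\alpha_1|$, and no upper bound for $\mu$ is proved in \cite{A}. The analogous problem for K\"ahler classes on ruled surfaces was recently solved by Sha \cite{Sha}, who uses the Mabuchi functional and test configurations.

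In this paper we answer Alexandrov's question. On every Hopf surface the values of $\mu$ compatible with $k>0$ are exactly
$$0<\mu<-2\ln|\alpha_2|$$
(Theorem~\ref{thLee}). From this we derive the classification of the limiting Hopf surfaces (Theorem~\ref{thmain}). For instance, a primary Hopf surface is limiting for some metric and spin structure iff
\begin{equation}\label{prim}
\alpha_1\alpha_2^{1-2n} \mbox{ is real and } \ |\alpha_2|^4<\alpha_1\alpha_2^{1-2n}<1 \quad \mbox{for some } n\in\mathbb{N}_0 .
\end{equation}
Together with the list of ruled surfaces in \cite{A}, this settles the equality case of Theorem~\ref{thAGI}.

In section 2 we transfer the problem to $\C^2\backslash 0$ and solve \pref{tw} there. This corrects a sign in \cite[Theorem~4.2]{A}.

The main difficulty is the upper bound for $\mu$, because the metric need not be Vaisman and may have no symmetries. In section 3 we prove that certain K\"ahler metrics on $\C^2$ cannot have non-negative scalar curvature. We do this by minimizing a functional on a space of meromorphic discs. The discs are varied along frames which are unitary on the boundary. For holomorphic discs such frames appear in \cite{D}, and they were used to compute the trace of the second variation of area in \cite{DGX,OA,LSWZ}. In \cite{OA} an extremal disc is also compared with its dilations, as it is here. What is particular to our argument is the pole and the choice of the functional, for which these two variations combine so that only the scalar curvature remains.

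In section 4 we construct metrics for the whole range of $\mu$. We also show how to smooth a self-similar metric at the origin while keeping its scalar curvature non-negative, so that section 3 applies. Section 5 contains the classification.

\section{Preliminaries}

Let $(M,h,I)$ be a Hermitian surface with K\"ahler form $\Omega$. Its Lee form $\theta$ and its conformal scalar curvature $k$ are given by
$$d\Omega=\theta\wedge\Omega, \qquad k=s-\tfrac32|\theta|^2-3d^*\theta .$$
For the metric $e^uh$ they become $\theta+du$ and $e^{-u}k$. The metric is locally conformally K\"ahler iff $d\theta=0$, and then $[\theta]\in H^1(M,\R)$ is its {\it Lee class}.

We identify a K\"ahler metric $g$ on a domain in $\C^2$ with the form $i g_{j\bar l}\,dz_j\wedge d\bar z_l$ and write
$$F_g=\ln\det(g_{j\bar l}), \qquad \Delta_g=g^{j\bar l}\partial_j\partial_{\bar l}.$$
Its scalar curvature is $s_g=-2\Delta_gF_g$.

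Put $W=\C^2\backslash 0$. A {\it Hopf surface} is a compact complex surface $M=W/\Gamma$ with universal covering $\pi:W\longrightarrow M$. It is {\it primary} if $\Gamma\cong\mathbb{Z}$. By Hartogs' theorem the elements of $\Gamma$ are automorphisms of $\C^2$ fixing $0$. Kodaira \cite{Kod} proved that $\Gamma$ has a central subgroup $\gamma^{\mathbb{Z}}$ of finite index, where in suitable coordinates
\begin{equation}\label{gam}
\gamma(z_1,z_2)=(\alpha_1z_1+\lambda z_2^m,\ \alpha_2z_2),
\end{equation}
with $0<|\alpha_1|\le|\alpha_2|<1$, $m\in\mathbb{N}$ and $\lambda(\alpha_1-\alpha_2^m)=0$. We fix such a $\gamma$, taking a generator of $\Gamma$ if $M$ is primary, and put
$$a=-\ln|\alpha_1|,\qquad b=-\ln|\alpha_2|,\qquad a\ge b>0 .$$
Two choices of $\gamma$ have a common positive power, so $a/b$ depends only on $M$.

Let $\gamma_0={\rm diag}(\alpha_1,\alpha_2)$. On each space of jets of holomorphic functions at $0$, the semisimple part of $\gamma^*$ is $\gamma_0^*$. Hence $\Gamma$ commutes with $\gamma_0$, and an entire eigenfunction of $\gamma^*$ is an eigenfunction of $\gamma_0^*$ with the same eigenvalue. The following normal forms are well known; we include the short argument.

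\begin{lem}\label{lemnf}
The coordinates in \pref{gam} can be chosen so that one of the following holds:

(A) $\gamma$ is a multiple of the identity and $\Gamma\subset\R_+\cdot U(2)$.

(B) $\Gamma$ consists of diagonal linear maps.

(C) $\lambda\ne0$ and each $\delta\in\Gamma$ has the form $\delta(z)=(\beta^mz_1+\nu z_2^m,\beta z_2)$.
\end{lem}

\noindent {\it Proof:}
Each $\delta\in\Gamma$ commutes with $\gamma_0$. Comparing power series we see that $\delta$ is linear if $\alpha_1=\alpha_2$. If $\alpha_1=\alpha_2^m$ with $m\ge2$, then $\delta(z)=(\beta_1z_1+\nu z_2^m,\beta_2z_2)$. In all other cases $\delta$ is diagonal. For $\lambda\ne0$ the relation $\delta\gamma=\gamma\delta$ now gives (C).

Let $\lambda=0$. If $\alpha_1=\alpha_2$, the maps $|\det\delta|^{-1/2}\delta$ form a relatively compact group, and we get (A). If $\alpha_1=\alpha_2^m$ with $m\ge2$, the finite group $\Gamma/\gamma^{\mathbb{Z}}$ acts on the variable $z_1/z_2^m$ by affine maps and has a fixed point $x_0\in\C$. Replacing $z_1$ by $z_1-x_0z_2^m$ we get (B). \hfill $\Box$

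\vspace{3mm}
We always use such coordinates. The Jacobian $\det\delta$ of each $\delta\in\Gamma$ is then constant. A homomorphism $\Gamma\longrightarrow\R$ is determined by its value $\mu$ at $\gamma$, and so equals
$$\ell_\mu(\delta)=-\frac{\mu}{a+b}\ln|\det\delta| .$$
This identifies $H^1(M,\R)$ with $\R$. Explicitly, a locally conformally K\"ahler metric $h$ has Lee class $\mu$ if $\pi^*\theta=du$ with $u\circ\delta=u+\ell_\mu(\delta)$. For primary surfaces this is the number $\mu$ of \cite{A}. The metric $g=e^{-u}\pi^*h$ on $W$ is K\"ahler and satisfies
\begin{equation}\label{aut}
\delta^*g=e^{-\ell_\mu(\delta)}g, \qquad \delta\in\Gamma .
\end{equation}
Moreover $s_g\,g=\pi^*(kh)$. Conversely, if a K\"ahler metric $g$ on $W$ satisfies \pref{aut} and $s_g>0$, then $s_g\,g$ descends to a metric on $M$ with Lee class $\mu$ and $k=1$.

Let $S$ be a spin structure on $M$. As $W$ is simply connected, $\pi^*S$ has a holomorphic frame $\mathbf e$ with $\mathbf e^2=dz_1\wedge dz_2$. Then $\delta^*\mathbf e=\sigma(\delta)\mathbf e$, where $\sigma:\Gamma\longrightarrow\C^*$ is a character with $\sigma^2=\det$. In this way the spin structures correspond to the square roots of the character $\det$.

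\begin{prop}\label{proptw}
Let $h$ be a locally conformally K\"ahler metric with Lee class $\mu$ on a Hopf surface, and let $S$ be the spin structure with character $\sigma$. Then \pref{tw} has a non-zero solution iff there is a non-zero entire function $\varphi$ on $\C^2$ such that
\begin{equation}\label{eqphi}
\varphi\circ\delta=e^{\ell_\mu(\delta)}\sigma(\delta)\,\varphi, \qquad \delta\in\Gamma .
\end{equation}
\end{prop}

\noindent {\it Proof:}
On $S$ we have $\nabla^t_X=\nabla^1_X+\frac{t-1}{4}\,i\theta(IX)$, where $\nabla^1$ is the Chern connection \cite[section~2]{AGI}. So on the dual bundle $\nabla^{-3}_X=\nabla^1_X+i\theta(IX)$, and \pref{tw} reads $\overline\partial\psi+\theta^{0,1}\otimes\psi=0$. With $\pi^*\theta=du$, its solutions on $W$ are $e^{-u}\varphi\,\mathbf e^{-1}$, where $\varphi$ is holomorphic on $W$ and hence on $\C^2$. Such a section is $\Gamma$-invariant iff \pref{eqphi} holds. \hfill $\Box$

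\vspace{3mm}
\noindent {\bf Remark:} For a primary surface, \pref{eqphi} can be solved for some $\sigma$ iff $\alpha_1^{2n_1-1}\alpha_2^{2n_2-1}=e^{2\mu}$ for some $n_1,n_2\in\mathbb{N}_0$. Theorem~4.2 of \cite{A} has $e^{-2\mu}$ instead. The difference arises as follows. By \cite[Lemma~4.1]{AGI}, the passage from $h$ to $e^uh$ multiplies the pointwise norm of a solution by $e^{-u/2}$. The solution itself is therefore multiplied by $e^u$ as a section of $\Lambda^{0,2}M\otimes S$, but by $e^{-u}$ as a section of $S^*$, since the identification of these bundles depends on the metric. In \cite{A} the first factor is used for $S^*$. This has no effect on the results for ruled surfaces.

The sign can also be checked directly. For a section $\psi_0$ of $S$, the densities $|\overline\partial\psi_0|^2\,{\rm vol}$ and $k|\psi_0|^2\,{\rm vol}$ are conformally invariant. So the Bochner formula for the K\"ahler metric $g$ gives
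$$\|\Box\psi_0\|^2-\frac12\int_M k|\psi_0|^2=2\|(\nabla^g)^{1,0}\psi_0\|^2 .$$
The right-hand side vanishes iff $\pi^*\psi_0=e^{F_g/2}\,\overline\varphi\,\mathbf e$ with $\varphi$ holomorphic, and the invariance of this section is again \pref{eqphi}.

\section{K\"ahler metrics on $\C^2$}

Let $a\ge b>0$ and
$$\rho(z)=\max(1,|z_1|^{1/a},|z_2|^{1/b}).$$

\noindent {\bf Definition} A smooth K\"ahler metric $g$ on $\C^2$ is {\it of type $(a,b,\mu)$} if the first derivatives of its coefficients have at most polynomial growth and, for some constant $C$,
\begin{equation}\label{qi}
C^{-1}|v|_g^2\le\rho^{\mu-2a}|v^1|^2+\rho^{\mu-2b}|v^2|^2\le C|v|_g^2
\end{equation}
for all tangent vectors $v$. Here $|v|_g^2=(v,v)_g$ and $(v,\tilde v)_g=g_{j\bar l}v^j\overline{\tilde v^l}$.

\begin{prop}\label{propC2}
If $2b<\mu<a+b$, then no K\"ahler metric of type $(a,b,\mu)$ has non-negative scalar curvature.
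\end{prop}

For the rest of this section we fix a metric $g=\ddb\phi$ of type $(a,b,\mu)$ with $2b<\mu<a+b$, and write $F=F_g$. Notice that $\mu<2a$. Subscripts on $\phi$ and $F$ denote derivatives.

Let $\mathcal H$ be the Hilbert space of Laurent series $f=(f^1,f^2)$ of the form
$$f(w)=\Big(\frac cw,0\Big)+\sum_{n\ge0}q_nw^n, \qquad c\in\C,\quad q_n\in\C^2,$$
with finite norm
$$\|f\|^2=2|c|^2+\sum_{n\ge0}(1+n^2)|q_n|^2 .$$
This is the $W^{1,2}$-norm on the unit circle $S^1$. We write $c=c(f)$, and $q=\sum q_nw^n$ for the holomorphic part of $f$. Let $Df=wf'(w)$, so that $iD$ is the angular derivative, and let $\av{\cdot}$ denote the mean value over $S^1$. Define
$$A(f)=-\av{\phi_j(f)\,Df^j} .$$
This number is real because the angular derivative of $\phi(f)$ has mean zero. The function $A$ is smooth on $\mathcal H$.

If $U$ is a smooth map of the closed unit disc which agrees with $f$ on $S^1$, then by Stokes' theorem
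\begin{equation}\label{st}
A(f)=\frac1\pi\int_{|w|<1}\big(|\partial_{\bar w}U|_g^2-|\partial_wU|_g^2\big).
\end{equation}
For $0<r<1$ put $f_r(w)=f(rw)$. Then $f_r\to f$ in $\mathcal H$ as $r\to1$, and Stokes' theorem on annuli gives
\begin{equation}\label{ann}
A(f_r)=A(f)+\frac1\pi\int_{r<|w|<1}|f'|_g^2 .
\end{equation}

We apply \pref{st} to two extensions of $f_r$. The first is $U=(\bar wP(w),f^2(rw))$, where $P(w)=wf^1(rw)$ is holomorphic in the disc. We have $\rho(U)\ge|wP|^{1/a}$ and $\mu<2a$, so \pref{qi} gives $|\partial_{\bar w}U|_g^2\le C|P|^{\mu/a}|w|^{\mu/a-2}$. By the maximum principle for $P$,
\begin{equation}\label{fill1}
A(f_r)\le C\max_{|w|=r}|f^1|^{\mu/a}.
\end{equation}
The second extension gives
\begin{equation}\label{fill2}
A(f_r)\le C\,\frac{|c|^2}{r^2}\max_{|w|\le1}\rho(U)^{\mu-2a}, \qquad U(w)=\Big(\frac{c\bar w}{r},0\Big)+q(rw).
\end{equation}
In both inequalities $C$ depends only on $g$.

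Consider the open set $\mathcal U=\{f\in\mathcal H: A(f)>0\}$. By \pref{st} it contains $f_*=(1/w,0)$. For $f\in\mathcal U$ put
$$R=R(f)=\max_{|w|=1/2}\rho(f(w))\ge1 .$$
Cauchy's inequality and \pref{ann}--\pref{fill2} with $r=\frac12$ yield
\begin{equation}\label{easy}
|c|\le R^a, \qquad A(f)\le A(f_{1/2})\le C\min(R^\mu,|c|^2).
\end{equation}
In particular, $c\ne0$ on $\mathcal U$.

\begin{lem}\label{lemest}
There are constants $C$ and $C_p$, $1\le p<\infty$, such that for all $f\in\mathcal U$

1) $\av{\rho(f)^p}\le C_pR^p$,

2) $A(f)\le C|c|^2R^{\mu-2a}$.
\end{lem}

\noindent {\it Proof:}
1) The function $\rho(f)^{\mu/2}$ is locally Lipschitz on the annulus $\frac12<|w|<1$ and continuous on its closure. By \pref{qi} its gradient is bounded by $C|f'|_g$. Since $A(f)>0$, \pref{ann} and \pref{easy} show that its Dirichlet integral is at most $CR^\mu$. On the inner circle the function is at most $R^{\mu/2}$. By the Poincar\'e inequality its $W^{1,2}$-norm on the annulus is at most $CR^{\mu/2}$. The trace map from this space to $L^p(S^1)$ is bounded for every finite $p$, and 1) follows.

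2) Suppose that $A(f)|c|^{-2}R^{2a-\mu}\to\infty$ along a sequence in $\mathcal U$. By \pref{easy}, $R\to\infty$ and $cR^{-a}\to0$. The rescaled maps
$$\widetilde f=(R^{-a}f^1,R^{-b}f^2)$$
are bounded in $L^2(S^1)$ by 1), and their residues tend to zero. After passing to a subsequence, their holomorphic parts converge locally uniformly in $|w|<1$ to a holomorphic map $y=(y^1,y^2)$. By the definition of $R$, the maximum of $\max(|y^1|,|y^2|)$ on $|w|=\frac12$ equals $1$.

Assume first that $y(0)\ne0$. Fix $r$ such that $y$ has no zeros in $|w|\le r$. Then, far enough along the sequence, the map $U$ in \pref{fill2} satisfies $\rho(U)\ge\varepsilon R$ for a fixed $\varepsilon>0$. So $A(f)\le A(f_r)\le C'|c|^2R^{\mu-2a}$, a contradiction.

Assume now that $y(0)=0$. Then $y$ is not constant, and there is a closed disc $E\subset\{0<|w|<1\}$ on which neither $y$ nor $y'$ vanishes. On $E$ the function $\rho(f)$ is comparable to $R$, so $|f'|_g^2$ is comparable to $R^\mu|\widetilde f'|^2$. Hence $\int_E|f'|_g^2\ge\pi\varepsilon R^\mu$ for a fixed $\varepsilon>0$. If $r$ is so small that $E\subset\{r<|w|<1\}$, then \pref{ann} and \pref{fill1} give
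$$\varepsilon\le R^{-\mu}A(f_r)\le C\max_{|w|=r}|\widetilde f^1|^{\mu/a}.$$
In the limit $\varepsilon\le C\max_{|w|=r}|y^1|^{\mu/a}$, which is false for small $r$. \hfill $\Box$

\begin{lem}\label{lemfr}
For every $f\in\mathcal H$ there are $V_1,V_2\in\mathcal H$ such that $V_1(w),V_2(w)$ is a $g$-unitary frame at $f(w)$ for each $w\in S^1$, the winding number of $\det(V_1,V_2)$ along $S^1$ is $-1$, and
\begin{equation}\label{fr}
\|V_1\|^2+\|V_2\|^2\le C\big(1+\max_{S^1}|f|\big)^N(1+\|f\|^2).
\end{equation}
The constants $C$ and $N\ge1$ depend only on $g$.
\end{lem}

\noindent {\it Proof:}
A smooth loop $G$ of positive definite Hermitian matrices can be written as $G=B^*B$, where $B$ is smooth and invertible on the closed disc and holomorphic inside (apply \cite[Theorem~8.1.1]{PS} to $G^{1/2}$). Denote the angular derivative by a dot. The matrix $Y=\dot BB^{-1}$ has only positive Fourier modes, and $Y+Y^*=(B^*)^{-1}\dot GB^{-1}$. As $Y$ and $Y^*$ are orthogonal in $L^2$,
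\begin{equation}\label{fac}
\|\dot BB^{-1}\|_{L^2}\le\max_{S^1}|G^{-1}|\;\|\dot G\|_{L^2}.
\end{equation}
If $G$ is only of class $W^{1,2}$, we approximate it in $W^{1,2}$ by smooth loops. By \pref{fac} their factors and the inverses of these are bounded in $W^{1,2}(S^1)$. So a subsequence converges uniformly on the circle, and hence on the disc. Thus $G=B^*B$ and \pref{fac} hold again, with $B$ and $B^{-1}$ holomorphic and having boundary values in $W^{1,2}$.

Let $Z={\rm diag}(1/w,1)$ and let $G(w)$ be the Gram matrix of the columns of $Z$ with respect to $g$ at $f(w)$. Take for $V_1,V_2$ the columns of $ZB^{-1}$. They belong to $\mathcal H$, are unitary on $S^1$, and their determinant has winding number $-1$. Finally, \pref{fr} follows from \pref{fac}, because $g$, its inverse and its first derivatives have polynomial growth. \hfill $\Box$

\vspace{3mm}
\noindent {\it Proof of Proposition~\ref{propC2}:}
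Suppose that $\Delta_gF\le0$. Put $\eta=\frac{\mu-2b}{4a}>0$ and define on $\mathcal U$
$$\Phi(f)=\av{F(f)}+(1-\eta)\ln|c(f)|^2-\ln A(f).$$

By \pref{qi}, $F=-2(a+b-\mu)\ln\rho+O(1)$. Jensen's inequality and part 1) of Lemma~\ref{lemest} give
\begin{equation}\label{lowF}
\av{F(f)}\ge-2(a+b-\mu)\ln R-C.
\end{equation}
Using part 2) of that lemma and then $|c|\le R^a$, we obtain
\begin{equation}\label{coer}
\Phi(f)\ge(\mu-2b)\ln R-\eta\ln|c|^2-C\ge\frac{\mu-2b}{2}\ln R-C .
\end{equation}
So $\Phi$ is bounded below. Let
$$\mathcal S=\{f\in\mathcal U:\Phi(f)\le\Phi(f_*)+\|f_*\|^2\}.$$
By \pref{coer}, $R$ and $|c|^{-1}$ are bounded on $\mathcal S$. Then $|c|$ and $A$ are bounded by \pref{easy}, and $A^{-1}$ is bounded by \pref{lowF} and the definition of $\Phi$. By Lemma~\ref{lemest}, $\mathcal S$ is also bounded in $L^p(S^1)$ for every finite $p$.

For $0<\varepsilon\le1$ the function
$$\Phi_\varepsilon(f)=\Phi(f)+\varepsilon\|f\|^2$$
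attains its infimum over $\mathcal U$ at a point of $\mathcal S$. Indeed, a minimizing sequence can be taken in $\mathcal S$ and is bounded in $\mathcal H$. Along a weakly convergent subsequence, $f$ converges uniformly on $S^1$ and $Df$ converges weakly in $L^2$. Hence $c$, $A$ and $\av{F(f)}$ converge to their values at the limit. The limit lies in $\mathcal U$ since $A^{-1}$ is bounded, and the norm is weakly lower semicontinuous.

Let $f$ be a minimizer and put
$$A=A(f), \qquad T=-\av{F_j(f)\,Df^j}, \qquad J=\av{|Df|_g^2}.$$
The number $T$ is real for the same reason as $A$. We use the minimality of $f$ in two ways.

First we vary $f$ along the frame of Lemma~\ref{lemfr}. For $V\in\mathcal H$ and a complex parameter $\tau$ we have at $\tau=0$
\begin{align*}
\partial_{\bar\tau}A(f+\tau V)&=-\av{(Df,V)_g},\\
\partial_\tau\partial_{\bar\tau}A(f+\tau V)&=-\av{(DV,V)_g}-\av{\partial_pg_{j\bar l}(f)\,V^p\,Df^j\,\overline{V^l}}.
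\end{align*}
Sum the second identity over $V=V_1,V_2$. As the frame is unitary, $\sum_\iota(DV_\iota,V_\iota)_g$ equals $D\ln\det(V_1,V_2)$, whose mean is the winding number $-1$. In the last term we use the K\"ahler identity $\partial_pg_{j\bar l}=\partial_jg_{p\bar l}$ and $\sum_\iota V_\iota^p\overline{V_\iota^l}=g^{p\bar l}$. The result is
$$\sum_{\iota=1}^2\partial_\tau\partial_{\bar\tau}A(f+\tau V_\iota)=1+T .$$
The fields $V_1,V_2$ are orthonormal for the product $\av{(\cdot,\cdot)_g}$, so Bessel's inequality gives
$$\sum_{\iota=1}^2|\partial_{\bar\tau}A(f+\tau V_\iota)|^2\le J.$$
Furthermore,
$$\sum_{\iota=1}^2\partial_\tau\partial_{\bar\tau}\av{F(f+\tau V_\iota)}=\av{(\Delta_gF)(f)}\le0,$$
and $\ln|c(f+\tau V_\iota)|^2$ is harmonic in $\tau$. At a minimum $\partial_\tau\partial_{\bar\tau}\Phi_\varepsilon(f+\tau V_\iota)\ge0$, and therefore
\begin{equation}\label{var1}
0\le-\frac{1+T}{A}+\frac{J}{A^2}+\varepsilon\big(\|V_1\|^2+\|V_2\|^2\big).
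\end{equation}

Next we compare $f$ with $f_r$, where $r=e^{-t/2}$, $t\ge0$. By \pref{ann}, $f_r\in\mathcal U$. Since $f_r\to f$ in $\mathcal H$, the functions $\av{F(f_r)}$, $\ln|c(f_r)|^2$ and $A(f_r)$ have right derivatives at $t=0$, equal to $T$, $1$ and $J$ respectively. By monotone convergence the right derivative of $\|f_r\|^2$ is $2|c|^2-Q$, where
$$Q=\sum_{n\ge1}n(1+n^2)|q_n|^2\in[0,\infty].$$
Minimality implies that $Q<\infty$ and
\begin{equation}\label{var2}
0\le T+1-\eta-\frac JA+\varepsilon(2|c|^2-Q).
\end{equation}

We multiply \pref{var1} by $A$ and add \pref{var2}. The terms with $T$ and $J$ cancel, and we are left with
\begin{equation}\label{key}
\frac\eta\varepsilon+Q\le2|c|^2+A\big(\|V_1\|^2+\|V_2\|^2\big).
\end{equation}
It remains to estimate the right-hand side. Since $f\in\mathcal S$, the constants below do not depend on $\varepsilon$. Put $\Lambda=1+\|f\|^2$. The $L^p$-bounds on $\mathcal S$ give
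$$\max_{S^1}|f|^{2N}\le\av{|f|^{2N}}+4\pi N\av{|f|^{4N-2}}^{1/2}\|f\|\le C\Lambda^{1/2}.$$
So by \pref{fr} the right-hand side of \pref{key} is at most $C\Lambda^{5/4}$. By H\"older's inequality,
$$\sum n^2|q_n|^2\le Q^{2/3}\Big(\sum|q_n|^2\Big)^{1/3},$$
whence $\Lambda\le C(1+Q)^{2/3}$. Thus
$$\frac\eta\varepsilon\le C(1+Q)^{5/6}-Q .$$
The right-hand side is bounded above for $Q\ge0$. Letting $\varepsilon\to0$ we reach a contradiction. \hfill $\Box$

\section{Lee classes}

\noindent {\bf Definition} Let $\gamma$ be a map of the form \pref{gam} with $0<|\alpha_1|,|\alpha_2|<1$ and arbitrary $\lambda\in\C$, and let $\mu\in\R$. A {\it $(\gamma,\mu)$-metric} is a K\"ahler metric $g$ on $W$ such that $s_g>0$ and $\gamma^*g=e^{-\mu}g$.

\vspace{3mm}
By a theorem of Harvey \cite{Har}, a closed positive $(1,1)$-current on $W$ extends to a closed positive current on $\C^2$. Hence every K\"ahler metric on $W$ is $\ddb\phi$, where $\phi$ is plurisubharmonic on $\C^2$ and smooth on $W$.

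We begin with K\"ahler cones, which we obtain by the momentum construction going back to Calabi (cf.\ \cite{HS}).

\begin{lem}\label{lemcone}
Let $a\ge b>0$ and $0<\mu<2b$. There is a K\"ahler metric $g=\ddb\phi$ on $W$ with $s_g>0$, where $\phi$ depends only on $|z_1|$ and $|z_2|$ and
$$\phi(e^{at}z_1,e^{bt}z_2)=e^{\mu t}\phi(z), \qquad t\in\R.$$
If $a=b$, then $\phi$ can be taken $U(2)$-invariant.
\end{lem}

\noindent {\it Proof:}
The numbers $p_1=2a/\mu$ and $p_2=2b/\mu$ are greater than $1$. For $\tau\in[0,1]$ put
$$L(\tau)=\frac{1-\tau}{p_1-1}+\frac{\tau}{p_2-1}, \qquad \Theta(\tau)=\tau(1-\tau)\Big(1+\frac1{L(\tau)}\Big).$$
The function $\Theta$ is positive on $(0,1)$, vanishes at the end points, and satisfies
$$\Theta'(0)=p_1, \qquad \Theta'(1)=-p_2, \qquad \Theta''+2=-\frac{2L(0)L(1)}{L^3}<0 .$$
Let $\tau:\R\longrightarrow(0,1)$ solve $d\tau/dx=\Theta(\tau)$, and let $y(x)$ be a primitive of $\tau(x)$. For $z_1z_2\ne0$ define
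$$\xi_j=\frac1{p_j}\ln|z_j|^2, \qquad x=\xi_1-\xi_2, \qquad \phi=e^{\xi_2+y(x)}.$$
This function has the required homogeneity, and
$$\ddb\phi=\phi\,\big(i\partial\ln\phi\wedge\overline\partial\ln\phi+\Theta\,i\partial x\wedge\overline\partial x\big), \qquad \det(\phi_{j\bar l})=\frac{\phi^2\,\Theta}{p_1^2p_2^2|z_1z_2|^2}.$$
So $g=\ddb\phi$ is a metric, and on functions of $x$ we have $\Delta_g=(\phi\Theta)^{-1}d^2/dx^2$. Up to a pluriharmonic function $F_g$ equals $2y+\ln\Theta$. Hence
\begin{equation}\label{scal}
s_g=-\frac{2}{\phi}\,\big(2+\Theta''(\tau)\big)>0 .
\end{equation}

Near $\tau=0$ the derivative $dx/d\tau=1/\Theta$ differs from $1/(p_1\tau)$ by a smooth function. Thus $e^{p_1x}=|z_1|^2|z_2|^{-2a/b}$ is $\tau$ times a positive smooth function of $\tau$. It follows that near $\{z_1=0\}\subset W$ the function $\tau$ is $|z_1|^2$ times a positive smooth function. Since $dy/d\tau=\tau/\Theta$ is smooth at $0$, both $\phi$ and $\det(\phi_{j\bar l})$ extend as positive smooth functions across $z_1=0$. So $g$ extends as a metric and \pref{scal} remains true. Near $z_2=0$ the same argument applies with $1-\tau$ in place of $\tau$ and $\ln\phi=\xi_1+(y-x)$.

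If $a=b$, then $\Theta=p_1\tau(1-\tau)$. We can take $y=\frac1{p_1}\ln(1+e^{p_1x})$, which gives $\phi=|z|^{\mu/a}$. \hfill $\Box$

\vspace{3mm}
The next lemma is a version of the deformation arguments used for non-diagonal Hopf surfaces in \cite{GO,Bel}. The integer $m$ is kept fixed, and $\gamma'\to\gamma$ means convergence of the coefficients in \pref{gam}.

\begin{lem}\label{lemopen}
Let $g$ be a $(\gamma,\mu)$-metric. For all $(\gamma',\mu')$ close to $(\gamma,\mu)$ there are $(\gamma',\mu')$-metrics $g'$ such that $g'\to g$ in $C^\infty_{loc}(W)$ as $(\gamma',\mu')\to(\gamma,\mu)$. Moreover, a fixed compact subset of $W$ meets all orbits of each such $\gamma'$.
\end{lem}

\noindent {\it Proof:}
For small $\varepsilon>0$ the function $N(z)=\varepsilon|z_1|+|z_2|^m$ satisfies
$$c_1N\le N\circ\gamma'\le c_2N$$
for all $\gamma'$ near $\gamma$, with constants $0<c_1<c_2<1$. So the compact set $\{c_1\le N\le1\}$ meets all orbits.

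Write $g=\ddb\phi$ and put $g_+=\ddb(\kappa\phi)$, where $\kappa$ is a smooth function equal to $0$ near the origin and to $1$ outside a compact set. The closed form $\zeta=g_+-e^\mu\gamma^*g_+$ has compact support in $W$. Define
$$g'=\sum_{j\in\mathbb{Z}}e^{j\mu'}({\gamma'}^j)^*\zeta .$$
On a compact subset of $W$ only a finite set of indices, independent of $\gamma'$, contributes. Clearly ${\gamma'}^*g'=e^{-\mu'}g'$. For $(\gamma',\mu')=(\gamma,\mu)$ the sum telescopes to $g$. Hence $g'\to g$ in $C^\infty_{loc}$. For $(\gamma',\mu')$ close to $(\gamma,\mu)$, the form $g'$ is therefore a metric with positive scalar curvature on $\{c_1\le N\le1\}$, and so on all of $W$. \hfill $\Box$

\vspace{3mm}
To remove the singularity at the origin we need two facts about K\"ahler metrics of {\it bounded geometry}. This means that every point is the centre of a holomorphic chart, defined on the unit ball, in which the coefficients of the metric are uniformly positive definite and are bounded together with their derivatives of each order, independently of the chart. Such a metric is complete. Let $\widetilde g$ have bounded geometry and let $t>0$.

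\begin{itemize}
\item (Cheng--Yau \cite[Theorem~4.4]{CY}) Let $H$ be a function which is bounded in these charts together with its derivatives of each order. Then the equation
\begin{equation}\label{MA}
\det(\widetilde g+\ddb u)=e^{u/t+H}\det\widetilde g
\end{equation}
has a smooth solution $u$, bounded in $C^3$ in these charts, such that $\widetilde g+\ddb u$ is a metric uniformly equivalent to $\widetilde g$.
\item (The Omori--Yau maximum principle \cite{Y}) If $w$ is a bounded smooth function and $w\le t\Delta_{\widetilde g}w$ wherever $w>0$, then $w\le0$.
\end{itemize}

In the next proof we take one implicit time step of the K\"ahler--Ricci flow. On compact manifolds this equation was studied in \cite{R,LT}.

\begin{lem}\label{lemsm}
Let $\gamma={\rm diag}(\alpha_1,\alpha_2)$ and $0<\mu<a+b$. If there is a $(\gamma,\mu)$-metric, then $\C^2$ carries a K\"ahler metric of type $(a,b,\mu)$ with non-negative scalar curvature.
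\end{lem}

\noindent {\it Proof:}
Let $g=\ddb\phi$ be a $(\gamma,\mu)$-metric and let $B$ be the closed unit ball. We first smooth $g$ without regard to curvature. Take a cut-off function $\kappa$ supported inside $B$ and equal to $1$ near $0$. For small $\varepsilon>0$ the function $\phi+\varepsilon\kappa\ln|z|$ is strictly plurisubharmonic on $W$ and tends to $-\infty$ at $0$. On $B$ we replace it by its regularized maximum with $|z|^2-C$, where $C$ is large. This gives a smooth strictly plurisubharmonic function $\phi_0$ on $\C^2$ which equals $\phi$ outside $B$. For $j\ge0$ put
$$g_0=\ddb\phi_0, \qquad g_j=e^{-j\mu}(\gamma^{-j})^*g_0 .$$
Then $g_j=g$ outside $\gamma^j(B)\subset B$, and
\begin{equation}\label{Fj}
F_{g_j}=F_{g_0}\circ\gamma^{-j}+2j(a+b-\mu).
\end{equation}

The function $v=e^{-\mu}(\phi_0-\phi)\circ\gamma^{-1}-(\phi_0-\phi)$ vanishes outside $B$ and satisfies $\ddb v=g_1-g_0$ on $W$. Pluriharmonic functions on $W$ extend to $\C^2$, so $v$ is smooth at $0$. Hence
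$$g_j=g_0+\ddb v_j, \qquad v_j=\sum_{l=0}^{j-1}e^{-l\mu}\,v\circ\gamma^{-l}.$$
The functions $v_j$ are smooth, supported in $B$, and bounded independently of $j$.

The metric $g_0$ satisfies \pref{qi}, because outside a compact set both metrics compared there are multiplied by $e^{-\mu}$ under $\gamma$. It also has bounded geometry. Indeed, outside a compact set we can use the charts
\begin{equation}\label{charts}
\zeta\mapsto\gamma^{-l}(z+\varepsilon' e^{-l\mu/2}\zeta), \qquad |\zeta|<1,
\end{equation}
where $l\ge0$, $z$ lies in a fixed compact subset of $\C^2\backslash B$, and $\varepsilon'>0$ is small. Since $-\ddb F_{g_0}$ is the Ricci form of $g_0$, we can fix $t>0$ so small that
$$\widetilde g=g_0+t\,\ddb F_{g_0}$$
is a metric uniformly equivalent to $g_0$, with bounded geometry in the same charts.

Let $u$ solve \pref{MA} with $H=F_{g_0}-F_{\widetilde g}-v_j/t$, and put $\widehat g=\widetilde g+\ddb u$. The charts \pref{charts} are affine, and their linear parts and the inverses of these are bounded by powers of $\rho$. So $\widehat g$ is of type $(a,b,\mu)$. Equation \pref{MA} says that $F_{\widehat g}=F_{g_0}+(u-v_j)/t$. Consequently
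\begin{equation}\label{step}
\widehat g=g_j+t\,\ddb F_{\widehat g}.
\end{equation}
We claim that $s_{\widehat g}\ge0$ if $j$ is large.

For a positive Hermitian $2\times2$ matrix $X$ we have $\ln\det X\le\tr X-2$. So \pref{MA} implies $u/t+H\le\Delta_{\widetilde g}u$, and the maximum principle gives $u\le t\sup|H|$. Thus $F_{\widehat g}$ has an upper bound on $B$ which is independent of $j$. By \pref{Fj} and $\mu<a+b$, we can fix $j$ so large that the bounded function
$$w=F_{\widehat g}-F_{g_j}$$
is negative on $\gamma^j(B)$. Outside this set $g_j=g$, so $\Delta_{g_j}F_{g_j}<0$ there, and by \pref{step}
$$w\le\tr_{g_j}\widehat g-2=t\Delta_{g_j}F_{\widehat g}\le t\Delta_{g_j}w .$$
The maximum principle for $g_j$ shows that $w\le0$ everywhere. Finally we take the trace of \pref{step} with respect to $\widehat g$ and use the inequality of arithmetic and geometric means:
$$t\Delta_{\widehat g}F_{\widehat g}=2-\tr_{\widehat g}g_j\le2-2e^{-w/2}\le0 .$$
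This proves the claim. \hfill $\Box$

\vspace{3mm}
We can now answer Alexandrov's question.

\begin{theo}\label{thLee}
A Hopf surface admits a locally conformally K\"ahler metric with positive conformal scalar curvature and Lee class $\mu$ iff
$$0<\mu<-2\ln|\alpha_2| .$$
\end{theo}

\noindent {\it Proof:}
By section 2 we have to decide when $W$ carries a K\"ahler metric $g$ with $s_g>0$ satisfying \pref{aut}.

Let $0<\mu<2b$ and let $g$ be the metric of Lemma~\ref{lemcone}. In case (A) of Lemma~\ref{lemnf} it satisfies \pref{aut} by $U(2)$-invariance. In case (B) the moduli of the diagonal entries of $\delta$ are homomorphisms from $\Gamma$ to $\R_+$. So they equal $e^{-a\ell_1(\delta)}$ and $e^{-b\ell_1(\delta)}$, and \pref{aut} holds again.

In case (C) put $\delta_\varepsilon(z)=(\beta^mz_1+\varepsilon\nu z_2^m,\beta z_2)$. For $\varepsilon\ne0$ these maps form a group conjugate to $\Gamma$. For $\varepsilon=0$ we have $\delta_0^*g=e^{-\ell_\mu(\delta)}g$, as in case (B). Lemma~\ref{lemopen} gives $(\gamma_\varepsilon,\mu)$-metrics $g_\varepsilon$ converging to $g$. We average $e^{\ell_\mu(\delta)}\delta_\varepsilon^*g_\varepsilon$ over the finite group $\Gamma/\gamma^{\mathbb{Z}}$. The resulting metrics satisfy \pref{aut} for the conjugate group and still converge to $g$ in $C^\infty_{loc}$. For small $\varepsilon$ their scalar curvature is positive on a compact set meeting all orbits, and hence everywhere.

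Conversely, let $g=\ddb\phi$ be a $(\gamma,\mu)$-metric. The restriction of $\phi$ to the line $z_2=0$ is subharmonic, so the punctured unit disc in this line has finite $g$-area. It is mapped by $\gamma$ onto a smaller punctured disc. Hence $e^{-\mu}<1$, i.e., $\mu>0$.

Suppose that $\mu\ge2b$. By Lemma~\ref{lemopen} we may increase $\mu$ and change the argument of $\alpha_1$ slightly, so that $\mu>2b$ and $\alpha_1\ne\alpha_2^m$. Replacing $z_1$ by $z_1+\lambda(\alpha_1-\alpha_2^m)^{-1}z_2^m$ we then make $\gamma$ diagonal. These changes preserve $a$ and $b$.

If $\mu<a+b$, Lemma~\ref{lemsm} contradicts Proposition~\ref{propC2}. Let $\mu\ge a+b$. As $F_g\circ\gamma=F_g+2(a+b-\mu)$, the function
$$F_g-\frac{\mu-a-b}{b}\ln|z_2|^2$$
is $\gamma$-invariant. It is either smooth on $W$ or tends to $+\infty$ along $z_2=0$. So it attains its minimum at a point where it is smooth. At this point $\Delta_gF_g\ge0$, contrary to $s_g>0$. Therefore $\mu<2b$. \hfill $\Box$

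\section{Limiting surfaces}

Let $M=W/\Gamma$ be a Hopf surface, with coordinates as in Lemma~\ref{lemnf}. For $n\in\mathbb{N}_0$ consider the meromorphic form
$$\Xi_n=\frac{dz_1\wedge dz_2}{z_2^{2n}} .$$

\noindent {\bf Definition} The integer $n\ge0$ is {\it admissible} for $M$ if
\begin{equation}\label{adm}
2n-1<\frac{\ln|\alpha_1|}{\ln|\alpha_2|}<2n+3
\end{equation}
and every element of $\Gamma$ multiplies $\Xi_n$ by a positive constant.

\vspace{3mm}
For admissible $n$ we define characters $\chi_n:\Gamma\longrightarrow\R_+$ and $\sigma_n:\Gamma\longrightarrow\C^*$ by
$$\delta^*\Xi_n=\chi_n(\delta)^2\,\Xi_n, \qquad \sigma_n(\delta)=\chi_n(\delta)\,\frac{z_2^n\circ\delta}{z_2^n}.$$
The last quotient is constant, since its square is $\chi_n(\delta)^{-2}\det\delta$. Thus $\sigma_n^2=\det$, and $\sigma_n$ defines a spin structure, which we denote by $S_n$. Evaluating $\chi_n$ at $\gamma$ we find
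$$\chi_n=e^{-\ell_{\mu_n}}, \qquad \mu_n=\frac{a-(2n-1)b}{2}.$$
Notice that \pref{adm} is equivalent to $0<\mu_n<2b$.

\begin{theo}\label{thmain}
A compact Hermitian spin surface $(M,h,I,S)$ with odd first Betti number is a limiting surface iff $M=W/\Gamma$ is a Hopf surface and, for some admissible integer $n$,

1) $S=S_n$,

2) $\pi^*h=c\,s_g\,g$, where $c>0$ is a constant and $g$ is a K\"ahler metric on $W$ with positive scalar curvature such that $\delta^*g=\chi_n(\delta)g$ for all $\delta\in\Gamma$.

\noindent Metrics as in 2) exist for every admissible $n$, and their Lee class is $\mu_n$. In particular, a Hopf surface is limiting for some metric and spin structure iff it has an admissible integer.
\end{theo}

\noindent {\it Proof:}
Let $(M,h,I,S)$ be limiting with odd first Betti number. It is not ruled, so by \cite[Proposition~2.3]{A} it is a Hopf surface. By Theorem~\ref{thAGI}, $h$ is locally conformally K\"ahler, $k$ is constant and \pref{tw} has a non-zero solution. Let $\mu$ be the Lee class, $g$ the corresponding K\"ahler metric on $W$, and $\sigma$ the character of $S$. Then $\pi^*h=k^{-1}s_g\,g$, and $0<\mu<2b$ by Theorem~\ref{thLee}.

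Proposition~\ref{proptw} gives a non-zero entire solution $\varphi$ of \pref{eqphi}. It is an eigenfunction of $\gamma^*$, and hence of $\gamma_0^*$, with an eigenvalue of modulus $e^{\mu-(a+b)/2}$. So every monomial $z_1^{n_1}z_2^{n}$ occurring in $\varphi$ satisfies
$$n_1a+nb=\frac{a+b}2-\mu<a .$$
This forces $n_1=0$ and $\mu=\mu_n$. Thus $\varphi$ is a multiple of a single monomial $z_2^n$, and \pref{adm} holds. Now \pref{eqphi} and $\sigma^2=\det$ give $\delta^*\Xi_n=e^{-2\ell_\mu(\delta)}\Xi_n$. Therefore $n$ is admissible, $\chi_n=e^{-\ell_\mu}$ and $\sigma=\sigma_n$. This proves 1), and 2) follows from \pref{aut}.

Conversely, let $n$ be admissible. Then $0<\mu_n<2b$, so by Theorem~\ref{thLee} metrics as in 2) exist. Every such $h$ has Lee class $\mu_n$ and constant conformal scalar curvature $k=1/c$. For the spin structure $S_n$ the function $\varphi=z_2^n$ satisfies \pref{eqphi}. By Proposition~\ref{proptw} and Theorem~\ref{thAGI}, $(M,h,I,S_n)$ is limiting. \hfill $\Box$

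\vspace{3mm}
At most two integers satisfy \pref{adm}. So on a given Hopf surface at most two pairs of a spin structure and a Lee class come from limiting metrics. We conclude by making the theorem explicit in the main cases.

For a primary Hopf surface $\gamma^*\Xi_n=\alpha_1\alpha_2^{1-2n}\,\Xi_n$, and we obtain the criterion \pref{prim}. In particular, every primary Hopf surface with positive real $\alpha_1,\alpha_2$ is limiting for a suitable metric and spin structure, because the intervals $(2n-1,2n+3)$ cover $[1,\infty)$. The first three families are
$$
\begin{array}{lll}
n=0: & \alpha_1\alpha_2>0, & |\alpha_2|^3<|\alpha_1|\le|\alpha_2|;\\[1mm]
n=1: & \alpha_1\alpha_2^{-1}>0, & |\alpha_2|^5<|\alpha_1|<|\alpha_2|;\\[1mm]
n=2: & \alpha_1\alpha_2^{-3}>0, & |\alpha_2|^7<|\alpha_1|<|\alpha_2|^3 .
\end{array}
$$
Those with $n=0$ and $n=1$ contain the third and the second family of examples in \cite{A}, where the exponents are $\frac75$ and $\frac95$ in place of the optimal $3$ and $5$. The other two families listed there are affected by the sign discussed in section 2, and their members are limiting only when they satisfy \pref{prim}.

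For a non-diagonal primary Hopf surface ($\lambda\ne0$, $\alpha_1=\alpha_2^m$), condition \pref{prim} says that $\alpha_2^{j}>0$ for some $j\in\{1,2,3\}$ of the form $j=m+1-2n$. So such a surface is limiting iff either $m$ is odd and $\alpha_2$ is real, or $m$ is even and $\alpha_2^3>0$.

Finally, if the fundamental group is not abelian, we are in case (A) of Lemma~\ref{lemnf}. Then only $n=0$ satisfies \pref{adm}, and it is admissible iff $\det\delta>0$ for all $\delta\in\Gamma$. Hence such a surface is limiting iff $\Gamma\subset\R_+\cdot SU(2)$, that is, iff $\Gamma$ acts by multiplication by non-zero quaternions.

\begin{thebibliography}{99}

\bibitem{A} B.~Alexandrov, {\it Hermitian spin surfaces with small eigenvalues of the Dolbeault operator}, Ann. Inst. Fourier {\bf 54} (2004), 2437--2453. Statements and numbering refer to arXiv:math/0403074.

\bibitem{AGI} B.~Alexandrov, G.~Grantcharov, S.~Ivanov, {\it The Dolbeault operator on Hermitian spin surfaces}, Ann. Inst. Fourier {\bf 51} (2001), 221--235. Numbering refers to arXiv:math/9902005.

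\bibitem{AD} V.~Apostolov, G.~Dloussky, {\it Locally conformally symplectic structures on compact non-K\"ahler complex surfaces}, Int. Math. Res. Not. (2016), 2717--2747.

\bibitem{Bel} F.~A.~Belgun, {\it On the metric structure of non-K\"ahler complex surfaces}, Math. Ann. {\bf 317} (2000), 1--40.

\bibitem{CY} S.-Y.~Cheng, S.-T.~Yau, {\it On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. {\bf 33} (1980), 507--544.

\bibitem{D} S.~K.~Donaldson, {\it Holomorphic discs and the complex Monge--Amp\`ere equation}, J. Symplectic Geom. {\bf 1} (2002), 171--196.

\bibitem{DGX} Y.-H.~Du, B.~Guo, S.-Y.~Xie, {\it Analytic construction of rational curves on Fano manifolds}, arXiv:2609.11612.

\bibitem{F1} Th.~Friedrich, {\it Der erste Eigenwert des Dirac-Operators einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung}, Math. Nachr. {\bf 97} (1980), 117--146.

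\bibitem{F2} Th.~Friedrich, {\it The classification of 4-dimensional K\"ahler manifolds with small eigenvalue of the Dirac operator}, Math. Ann. {\bf 295} (1993), 565--574.

\bibitem{G} P.~Gauduchon, {\it Hermitian connections and Dirac operators}, Boll. Un. Mat. Ital. B (7) {\bf 11} (1997), suppl., 257--288.

\bibitem{GO} P.~Gauduchon, L.~Ornea, {\it Locally conformally K\"ahler metrics on Hopf surfaces}, Ann. Inst. Fourier {\bf 48} (1998), 1107--1127.

\bibitem{Har} R.~Harvey, {\it Removable singularities for positive currents}, Amer. J. Math. {\bf 96} (1974), 67--78.

\bibitem{Hit} N.~Hitchin, {\it Harmonic spinors}, Adv. Math. {\bf 14} (1974), 1--55.

\bibitem{HS} A.~D.~Hwang, M.~A.~Singer, {\it A momentum construction for circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. {\bf 354} (2002), 2285--2325.

\bibitem{K} K.-D.~Kirchberg, {\it The first eigenvalue of the Dirac operator on K\"ahler manifolds}, J. Geom. Phys. {\bf 7} (1990), 449--468.

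\bibitem{Kod} K.~Kodaira, {\it On the structure of compact complex analytic surfaces, II}, Amer. J. Math. {\bf 88} (1966), 682--721.

\bibitem{LT} G.~La Nave, G.~Tian, {\it A continuity method to construct canonical metrics}, Math. Ann. {\bf 365} (2016), 911--921.

\bibitem{LSWZ} Y.~Li, H.~Sun, Z.~Wang, X.~Zhou, {\it Disc functionals and rational curves}, arXiv:2611.30833.

\bibitem{OA} OpenAI, {\it Canonical ampleness of compact hyperbolic K\"ahler manifolds}, preprint (2026), {\tt github.com/openai/math}.

\bibitem{PS} A.~Pressley, G.~Segal, {\it Loop groups}, Oxford University Press, 1986.

\bibitem{R} Y.~A.~Rubinstein, {\it Some discretizations of geometric evolution equations and the Ricci iteration on the space of K\"ahler metrics}, Adv. Math. {\bf 218} (2008), 1526--1565.

\bibitem{Sha} Z.~Sha, {\it Positive scalar curvature K\"ahler cones on compact complex surfaces}, arXiv:2609.27870.

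\bibitem{Ts} K.~Tsukada, {\it Holomorphic forms and holomorphic vector fields on compact generalized Hopf manifolds}, Compositio Math. {\bf 93} (1994), 1--22.

\bibitem{Y} S.-T.~Yau, {\it Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. {\bf 28} (1975), 201--228.

\end{thebibliography}

\end{document}
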